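\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}

\title{Thin triangles and Heilbronn's problem for quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem going back to Schmidt (J. London Math. Soc., 1972) asks whether any $n$ points in the unit square include four whose convex hull has area $o(1/n)$. We prove that a well spread set with no small quadrilateral spans, at most scales, far fewer thin triangles than a random set. This gives a positive answer in three settings:
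\begin{itemize}
\item A non-empty planar point process that is invariant under area-preserving affine maps almost surely contains quadruples whose convex hulls have arbitrarily small area.
\item The bound $o(1/n)$ holds for almost every image under $\SL_2(\Z/q\Z)$ of any $n$-point subset of $(\Z/q\Z)^2$, uniformly in $q$ and in the subset.
\item It holds for equidistributed sets that span a positive proportion of the expected number of thin triangles.
\end{itemize}
The problem for arbitrary sets is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

For $P\subset\R^2$ and $k\geq3$, let $\Delta_k(P)$ be the infimum of the areas of the convex hulls of $k$ distinct points of $P$. If $\Delta_4(P)$ is large, then every small triangle of $P$ lies in a large hole. Indeed, suppose that $\Delta_4(P)>1$ and that three points of $P$ span a triangle of area $\rho$. The dilate of this triangle about its centroid by a small multiple of $\rho^{-1}$ has area comparable to $\rho^{-1}$, and it contains no fourth point of $P$.

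Our main technical result, Theorem~\ref{main}, limits the number of such holes. A second moment argument bounds this number for each $\rho$ separately. We show that the resulting bound can be attained, up to a constant, only on a set of scales of density zero. The motivation is Heilbronn's problem, which concerns
\[
\Delta_k(n):=\max\{\Delta_k(P):P\subset[0,1]^2,\ \#P=n\}.
\]
Cutting the square into strips gives $\Delta_k(n)\ll_k 1/n$.

For triangles much more is known. Roth \cite{Roth51} proved that $\Delta_3(n)=o(1/n)$. After work of Schmidt \cite{Schmidt}, Roth \cite{Roth72} and Koml\'os, Pintz and Szemer\'edi \cite{KPS81}, the bound $\Delta_3(n)\leq n^{-7/6+o(1)}$ was obtained by Cohen, Pohoata and Zakharov \cite{CPZ1,CPZ2}. For lower bounds see \cite{KPS82,OAI}.

For quadrilaterals, Schmidt \cite{Schmidt} showed that $\Delta_4(n)\gg n^{-3/2}$, and Lefmann \cite{Lefmann} gained a power of $\log n$. To our knowledge the order of the trivial upper bound has never been improved, and it is open whether
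\begin{equation}\label{eq:schmidt}
\Delta_4(n)=o(1/n).
\end{equation}

The quantity $\Delta_4$ is preserved by the group $\ASL_2(\R)=\SL_2(\R)\ltimes\R^2$. We prove the analogue of \eqref{eq:schmidt} for all random sets that share this symmetry. A \textit{point process} will mean a random locally finite subset of $\R^2$.

\begin{theorem}\label{thm:process}
Let $Y$ be an almost surely non-empty point process whose law is invariant under $\ASL_2(\R)$. Then $\Delta_4(Y)=0$ almost surely.
\end{theorem}

\begin{remark}
No moment or mixing assumption is made. Examples of invariant processes include Poisson processes, random affine lattices and random cut-and-project sets, and for these the conclusion can be checked directly. Invariant processes carried by cut-and-project sets were classified by R\"uhr, Smilansky and Weiss \cite{RSW}, and invariant random subsets of $\Z^d$ were studied by Fr\k{a}czyk and Machado \cite{FM}. No general classification in the plane is known. The action of $\ASL_2(\R)$ on closed sets was used by Solan, Solomon and Weiss \cite{SSW} to find small convex sets containing many points of a given Danzer set. A Danzer set has no large convex holes, so the difficulty treated here does not arise in their setting.
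\end{remark}

\begin{remark}
We do not prove \eqref{eq:schmidt}. The group $\SL_2(\R)$ is not amenable, and we do not know how to produce an invariant process from a sequence of finite counterexamples. Remark~\ref{rem:gap} describes the case that remains.
\end{remark}

Two results on finite sets also follow from Theorem~\ref{main}:
\begin{enumerate}
\item The bound \eqref{eq:schmidt} holds for almost every set in each orbit of $\SL_2(\Z/q\Z)$ (see Theorem~\ref{thm:modular}).
\item It holds for equidistributed sets with many thin triangles (see Theorem~\ref{thm:rich}).
\end{enumerate}

In \S\ref{sec:setup} we state Theorem~\ref{main} and collect the tools for its proof, which occupies \S\ref{sec:proof}. Theorems~\ref{thm:process}, \ref{thm:modular} and \ref{thm:rich} are proved in \S\ref{sec:applications}.

\section{Thin triangles in admissible sets}\label{sec:setup}

Call $P\subset\R^2$ \textit{admissible} if the convex hull of any four of its points has area greater than $1$. A bounded convex set $C$ of area $|C|$ can be cut into at most $|C|+1$ convex pieces of area at most $1$, so
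\begin{equation}\label{eq:upper}
\#(P\cap C)\leq3(|C|+1).
\end{equation}

For each three-element subset $\tau$ of $P$ fix a longest side, and let $\lambda_\tau$ be the line containing it. The \textit{height} of $\tau$ is the distance from the remaining vertex to $\lambda_\tau$. Given $D\geq1$ and an integer $j\geq1$, we call $\tau$ \textit{$j$-thin} if it has diameter at most $D$ and height at most $2^{-j}/D$.

If $p$ belongs to a $j$-thin triple, then another vertex $q$ is at least half the diameter away from $p$, and the third vertex is within $1/D$ of the line $pq$. By \eqref{eq:upper} there are $O(D^2)$ choices for $q$ and then $O(1)$ choices for the third vertex. Hence
\begin{equation}\label{eq:trivial}
\text{each point of $P$ belongs to $O(D^2)$ $j$-thin triples.}
\end{equation}

Finally, call $p\in P$ \textit{$(\sigma,W,\Lambda)$-surrounded} if every disc of radius $W$ centred within distance $\Lambda$ of $p$ contains at least $\sigma W^2$ points of $P$.

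\begin{theorem}\label{main}
For all $\sigma,\eta\in(0,1)$ there exist $\delta\in(0,1)$ and $D_0,J_0\geq1$ with the following property. Let $P$ be a finite admissible set, and let $D\geq D_0$ and $J\geq J_0$. Let $\cT_j$ be the set of $j$-thin triples of $(\sigma,\delta D,2^JD)$-surrounded points of $P$. Then
\[
\frac1J\sum_{j=1}^J 2^j\,\#\cT_j\leq\eta\,D^2\,\#P.
\]
\end{theorem}

\begin{remark}
In a Poisson process of unit intensity, the expected number of $j$-thin triples per point is comparable to $2^{-j}D^2$. The second moment bound for a single $j$ has exactly this order. The applications therefore depend on being able to take $\eta$ arbitrarily small.
\end{remark}

\subsection{Holes and Roth's inequality}

Throughout this subsection and \S\ref{sec:proof}, the set $P$ is finite and admissible. Exchanging the coordinates if necessary, it is enough to count triples for which the slope $\theta_\tau$ of $\lambda_\tau$ lies in $[-1,1]$. Until \S\ref{sec:applications} we consider only these. We regard lines as affine functions of $x$, write $p=(x_p,y_p)$, and let $(x_\tau,y_\tau)$ be the left endpoint of the chosen side of $\tau$. Put
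\[
w=\frac1{4D},\qquad \ell_j=2^{j-2}D,\qquad
Q_\tau(\ell,r)=\{(x,y):|x-x_\tau|\leq\ell,\ |y-\lambda_\tau(x)|\leq r\}.
\]

\begin{lemma}\label{lem:hole}
Let $\tau$ be $j$-thin.
\begin{enumerate}
\item[(a)] We have $P\cap Q_\tau(\ell_j,w)\subseteq\tau$.
\item[(b)] Suppose that $\tau'$ is $j'$-thin, that $j,j'\geq5$, and that
\[
(x_{\tau'},y_{\tau'})\in Q_\tau(\ell_j/2,w/2),\qquad |\theta_\tau-\theta_{\tau'}|\leq \frac{w}{4D}.
\]
Then $\tau'=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the area-preserving coordinates $(x-x_\tau,y-\lambda_\tau(x))$, the vertices of $\tau$ are $(0,0)$, $(d,0)$ and $(d',h)$, where $|d|,|d'|,|d-d'|\leq D$ and $|h|\leq\sqrt2\cdot2^{-j}/D$. The area of the convex hull of four points is half the sum of the areas of the four triangles they span. If the fourth point is $(u,v)$ with $|u|\leq\ell_j$ and $|v|\leq w$, this is at most
\[
\tfrac14\big(2D|h|+3D|v|+2|h||u|\big)<1.
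\]
This proves (a).

In (b), every point $(x,y)$ of $\tau'$ satisfies $|x-x_\tau|\leq\ell_j/2+D\leq\ell_j$ and
\[
|y-\lambda_\tau(x)|\leq w/2+w/4+\sqrt2\cdot2^{-j'}/D\leq w.
\]
So $\tau'\subseteq\tau$ by (a).
\end{proof}

The width $w$ of the hole does not depend on $j$. This lets us pack holes of all lengths along one line.

\begin{lemma}\label{lem:packing}
Let $\lambda$ be a line of slope $\theta$, let $I$ be an interval and let $B\geq1$. Consider all pairs $(\tau,j)$ such that $\tau$ is $j$-thin and
\[
8BD\leq\ell_j\leq|I|,\qquad x_\tau\in I,\qquad |y_\tau-\lambda(x_\tau)|\leq w,\qquad |\theta_\tau-\theta|\leq Bw/\ell_j.
\]
The sum of $\ell_j$ over these pairs is $O(B|I|)$.
\end{lemma}

\begin{proof}
At the cost of a factor $2$, keep only the largest $j$ for each $\tau$. To the pair $(\tau,j)$ attach the parallelogram
\[
|x-x_\tau|\leq\frac{\ell_j}{8B},\qquad |y-y_\tau-\theta(x-x_\tau)|\leq \frac w8 .
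\]
Suppose that those attached to $(\tau,j)$ and $(\tau',j')$ meet, where $j\geq j'$. Then
\[
|x_{\tau'}-x_\tau|\leq\frac{\ell_j}{4B},\qquad
|y_{\tau'}-\lambda_\tau(x_{\tau'})|\leq\frac w4+\frac w4,\qquad
|\theta_\tau-\theta_{\tau'}|\leq\frac w{4D},
\]
so $\tau=\tau'$ by Lemma~\ref{lem:hole}(b). The parallelograms are therefore disjoint. They have area $\ell_jw/(16B)$ and lie in a set of area $O(|I|w)$.
\end{proof}

Our analytic tool is a form of the orthogonality inequality of Roth \cite{Roth72}. It is also an instance of the high--low method, see \cite{GSW,CPZ1}. Let
\[
\varphi(t)=\max(1-|t|,0),\qquad \varphi_r(t)=r^{-1}\varphi(t/r),\qquad k_r=\varphi_r-\varphi_{2r},
\]
and define the smoothed density
\[
d_{\ell,r}(x,y,\theta)=\sum_{p\in P}\varphi_\ell(x_p-x)\,\varphi_r\big(y_p-y-\theta(x_p-x)\big).
\]

\begin{lemma}\label{lem:roth}
For $r>0$ and real numbers $(c_p)_{p\in P}$,
\begin{equation}\label{eq:roth}
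\int_{-2}^2\int_\R\Big|\sum_{p\in P}c_p\,k_r(y_p-a-\theta x_p)\Big|^2\,da\,d\theta\ll\Big(\frac1r+r\Big)\sum_{p\in P}c_p^2 .
\end{equation}
Moreover, if $\ell>0$ and $r'=2^ir$ for an integer $i\geq0$, then
\begin{equation}\label{eq:highlow}
\int_{\R^2\times[-2,2]}|d_{\ell,r}-d_{\ell,r'}|^2\ll\frac{\#P}{\ell}\Big(\frac1r+r'\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ with $\mathbf 1_{[-2,2]}\leq\chi\leq\mathbf 1_{[-3,3]}$, and put $H=k_r*k_r$. The left side of \eqref{eq:roth} is at most $\sum_{p,q}c_pc_q\,U(p-q)$, where
\[
U(x,y)=\int\chi(\theta)H(y-\theta x)\,d\theta .
\]
The function $H$ is even, is supported on $[-4r,4r]$, is $O(1/r)$ and has integral zero. Thus $U\ll1/r$, and $U(x,y)=0$ unless $|y|\leq3|x|+4r$. For $x\neq0$, Taylor's theorem gives
\[
U(x,y)=\frac1{|x|}\int\chi\Big(\frac{y-t}x\Big)H(t)\,dt\ll\frac{r^2}{|x|^3}.
\]
Hence $|U(z)|\ll r^{-1}(1+|z|/r)^{-3}$. By \eqref{eq:upper},
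\[
\sum_{q\in P}|U(p-q)|\ll\frac1r\sum_{i\geq0}8^{-i}(1+4^ir^2)\ll\frac1r+r,
\]
and \eqref{eq:roth} follows from Schur's test.

Taking $c_p=\varphi_\ell(x_p-x)$ and integrating in $x$ gives \eqref{eq:highlow} for $r'=2r$. The general case follows from the triangle inequality in $L^2$, on summing two geometric series.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We deduce Theorem~\ref{main} from a statement about holes that have many points on their flanks.

\begin{theorem}\label{thm:flanked}
Fix $R\geq1$ and $\kappa\in(0,1)$. Let $\cS_j$ be the set of $j$-thin triples $\tau$ such that
\begin{equation}\label{eq:flanked}
\#\big(P\cap Q_\tau(\ell_j/2,Rw/2)\big)\geq\kappa\,\ell_jRw.
\end{equation}
Then, as $J\to\infty$,
\[
\sum_{j=1}^J2^j\,\#\cS_j=o(J)\cdot D^2\,\#P,
\]
uniformly in $D\geq1$ and in the finite admissible set $P$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{main}]
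Let $R\geq8$ be large and put
\[
\kappa=2^{-15}\sigma,\qquad \delta=1/R,\qquad D_0=R,\qquad W=\delta D .
\]
Fix $5\leq j\leq J$ and write $\ell=\ell_j$. To each $\tau\in\cT_j\setminus\cS_j$ attach the set
\[
E_\tau=\big\{(x,y,\theta):(x,y)\in Q_\tau(\ell/8,w/8),\ |\theta-\theta_\tau|\leq w/(8\ell)\big\}.
\]
These sets have measure $w^2/64$, and they are disjoint by Lemma~\ref{lem:hole}(b). Let $r=Rw/4$, and choose $r'=2^ir$ in $[16W,32W)$. Here $i\geq0$ because $D\geq R$.

Let $(x,y,\theta)\in E_\tau$. Only points of $Q_\tau(\ell/2,Rw/2)$ contribute to $d_{\ell/4,r}(x,y,\theta)$. Since \eqref{eq:flanked} fails,
\[
d_{\ell/4,r}(x,y,\theta)\leq16\kappa=\sigma/2048 .
\]
On the other hand, $\ell\geq64W$, so the parallelogram
\[
\{(x',y'):|x'-x|\leq\ell/8,\ |y'-y-\theta(x'-x)|\leq r'/2\}
\]
contains at least $\ell/(24W)$ disjoint discs of radius $W$ centred on its axis. Their centres are within $\ell\leq2^JD$ of $(x_\tau,y_\tau)$, so each contains at least $\sigma W^2$ points of $P$. Each such point contributes at least $1/(\ell r')$ to $d_{\ell/4,r'}(x,y,\theta)$, and so
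\[
d_{\ell/4,r'}(x,y,\theta)\geq\frac{\sigma W}{24r'}\geq\frac\sigma{768}.
\]

Comparing these two bounds with \eqref{eq:highlow}, we find that
\[
\sigma^2w^2\,\#(\cT_j\setminus\cS_j)\ll\frac{\#P}{\ell}\Big(\frac1{Rw}+W\Big)\ll\frac{\#P}{2^jR}.
\]
Thus $2^j\,\#(\cT_j\setminus\cS_j)\ll\sigma^{-2}R^{-1}D^2\,\#P$. Choose $R$ large in terms of $\sigma$ and $\eta$. The terms with $j<5$ contribute $O(D^2\,\#P)$ by \eqref{eq:trivial}, and the triples in $\cS_j$ are controlled by Theorem~\ref{thm:flanked} once $J_0$ is large.
\end{proof}

To prove Theorem~\ref{thm:flanked} we detect holes of many different lengths with a single function $g$ on the space of lines. Very small values of $g$ cannot detect any of them. Large values of $g$ are rare, and by Lemma~\ref{lem:packing} they account for only a few lengths. The remaining values carry little $L^2$ mass if the two thresholds are well chosen. We choose them by a pigeonhole argument of the kind familiar from regularity lemmas.

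\begin{proof}[Proof of Theorem~\ref{thm:flanked}]
Implied constants may depend on $R$ and $\kappa$. We may assume that $P\neq\emptyset$. Write $e(t)=e^{2\pi it}$ and
\[
N_j=\frac{\ell_jw^3\,\#\cS_j}{\#P}=\frac{2^{j-8}\,\#\cS_j}{D^2\,\#P}.
\]
We must show that $\sum_{j\leq J}N_j=o(J)$.

\medskip
\noindent\textit{Step 1: a test function.}
For $\tau\in\cS_j$ and $p\in P$ put
\[
u_p=\frac{x_p-x_\tau}{\ell_j},\qquad v_p=\frac{y_p-\lambda_\tau(x_p)}w .
\]
Let $h=\varphi_R-\varphi$ and $\Phi(u,v)=\varphi(u)h(v)$. By \eqref{eq:flanked} and Lemma~\ref{lem:hole}(a),
\begin{equation}\label{eq:contrast0}
\sum_{p\in P}\Phi(u_p,v_p)\geq\tfrac14\kappa\ell_jw-3.
\end{equation}
Define $\|f\|_*=\sum_{z\in\Z^2}\sup_{z+[0,1]^2}|f|$. If $\ell_jw\geq1$, then \eqref{eq:upper} gives
\begin{equation}\label{eq:amalgam}
\sum_{p\in P}|f(u_p,v_p)|\leq6\ell_jw\,\|f\|_* .
\end{equation}

Let $\psi$ be a real even Schwartz function such that $\widehat\psi$ has compact support and equals $1$ near $0$. Write $\psi_T(t)=T^{-1}\psi(t/T)$ and set
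\[
\Psi(u,v)=(\varphi*\psi_{1/T})(u)\cdot\big(h*(\psi_{1/T}-\psi_T)\big)(v).
\]
The functions $\varphi$ and $h$ are continuous and compactly supported. Since $\int h=0$, we also have $|h*\psi_T(v)|\ll T^{-2}(1+|v|/T)^{-2}$ for $T\geq1$. It follows that $\|\Psi-\Phi\|_*\to0$ as $T\to\infty$. Fix $T$ so that $\|\Psi-\Phi\|_*\leq\kappa/100$. The transform $\widehat\Psi(\xi,s)$ is smooth, real and even in each variable, and for some $B\geq1$ it is supported on
\[
B^{-1}\leq|s|\leq B,\qquad |\xi|\leq B|s| .
\]

Fix $j_1$ such that $\ell_j\geq16BD$ and $\kappa\ell_jw\geq50$ for all $j\geq j_1$. Both conditions are independent of $D$. By \eqref{eq:contrast0} and \eqref{eq:amalgam}, if $j\geq j_1$ and $P'\subseteq P$ contains every $p\in P$ with $|u_p|\leq1$, then
\begin{equation}\label{eq:contrast}
\sum_{p\in P'}\Psi(u_p,v_p)\geq\tfrac18\kappa\ell_jw .
\end{equation}

\medskip
\noindent\textit{Step 2: passage to the space of lines.}
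Let $r_0=1/(2B)$. Then $\widehat{k}_{r_0}(s)=\widehat\varphi(r_0s)\sin^2(\pi r_0s)$ is positive for $0<|s|\leq B$. Define
\[
\Gamma(s,t)=\frac{|s|\,\widehat\Psi(-st,s)}{\widehat k_{r_0}(s)},\qquad G(b,t)=\int\Gamma(s,t)e(sb)\,ds,
\]
where $\Gamma=0$ unless $B^{-1}\leq|s|\leq B$. The function $\Gamma$ is smooth and compactly supported, and $G$ is a real Schwartz function supported on $|t|\leq B$. Fourier inversion and the substitution $\xi=-st$ give
\begin{equation}\label{eq:backproj}
\iint G(b,t)\,k_{r_0}(v-tu-b)\,db\,dt=\Psi(u,v).
\end{equation}

Fix an integer $n\geq j_1$ and let $L=\ell_n$. For $m\in\Z$ let $P_m$ be the set of $p\in P$ with $(m-1)L\leq x_p<(m+2)L$. Equip $X=\Z\times\R\times[-2,2]$ with the product of counting measure and Lebesgue measure, and define
\[
g(m,a,\theta)=\sum_{p\in P_m}k_{r_0w}(y_p-a-\theta x_p).
\]
By \eqref{eq:roth},
\begin{equation}\label{eq:g}
\|g\|_2^2\ll\#P/w .
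\end{equation}

For $j_1\leq j\leq n$ and $\tau\in\cS_j$ let
\[
G_{\tau,j}(m,a,\theta)=G(b,t),\qquad b=\frac{a+\theta x_\tau-y_\tau}w,\qquad t=\frac{(\theta-\theta_\tau)\ell_j}w,
\]
when $m=\lfloor x_\tau/L\rfloor$, and let $G_{\tau,j}=0$ for all other $m$. This formula vanishes for $|\theta|>2$, because $Bw/\ell_j\leq1$. We have
\[
da\,d\theta=\frac{w^2}{\ell_j}\,db\,dt,\qquad y_p-a-\theta x_p=w(v_p-tu_p-b).
\]
So \eqref{eq:backproj} and \eqref{eq:contrast} give
\[
\langle G_{\tau,j},g\rangle=\frac w{\ell_j}\sum_{p\in P_m}\Psi(u_p,v_p)\geq\tfrac18\kappa w^2 .
\]
Setting $F_j=\sum_{\tau\in\cS_j}G_{\tau,j}$, we obtain
\begin{equation}\label{eq:corr}
\ell_j\langle F_j,g\rangle\gg N_j\,\#P/w .
\end{equation}

\medskip
\noindent\textit{Step 3: three bounds for $F_j$.}
We claim that
\begin{equation}\label{eq:three}
\|F_j\|_1\ll\frac{w^2}{\ell_j}\#\cS_j,\qquad
\|F_j\|_2^2\ll\frac{w^2}{\ell_j}\#\cS_j,\qquad
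\Big\|\sum_{j=j_1}^n\ell_j|F_j|\Big\|_\infty\ll L.
\end{equation}
The first bound is the triangle inequality.

For the second, take $\tau,\tau'\in\cS_j$ with the same $m$, and put
\[
u'=\frac{x_{\tau'}-x_\tau}{\ell_j},\qquad v'=\frac{y_{\tau'}-\lambda_\tau(x_{\tau'})}w,\qquad t'=\frac{(\theta_{\tau'}-\theta_\tau)\ell_j}w .
\]
By Plancherel's theorem in $b$,
\begin{align*}
\langle G_{\tau,j},G_{\tau',j}\rangle
&=\frac{w^2}{\ell_j}\iint G(b,t)\,G(b+tu'-v',t-t')\,db\,dt\\
&=\frac{w^2}{\ell_j}\iint\Gamma(s,t)\,\Gamma(s,t-t')\,e(sv'-stu')\,ds\,dt .
\end{align*}
This vanishes unless $|t'|\leq2B$. In the variables $(\xi,s)=(-st,s)$, the last integral is the inverse Fourier transform at $(u',v')$ of a function whose support and derivatives are bounded uniformly in $t'$. It is therefore $O((1+|u'|+|v'|)^{-3})$. Apply Lemma~\ref{lem:packing} with $2B$ in place of $B$, with $|I|=\ell_j$, and with $\lambda$ a vertical translate of $\lambda_\tau$. It shows that only $O(1)$ triples $\tau'$ have $|t'|\leq2B$ and $(u',v')$ in a given unit square. Summing over $\tau'$ and then over $\tau$ proves the second bound.

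For the third, fix $(m,a,\theta)$ and $i\in\Z$. Consider the pairs $(\tau,j)$ for which $G_{\tau,j}(m,a,\theta)\neq0$ and the corresponding $b$ satisfies $|b-i|\leq1$. They satisfy the hypotheses of Lemma~\ref{lem:packing} with $I=[mL,(m+1)L]$ and $\lambda(x)=a+\theta x-iw$, so their lengths $\ell_j$ sum to $O(L)$. For these pairs $|G_{\tau,j}(m,a,\theta)|\ll(1+|i|)^{-2}$. Summing over $i$ completes the proof of \eqref{eq:three}.

\medskip
\noindent\textit{Step 4: splitting $g$ by size.}
Let $1\leq K\leq n-j_1$ and $S=\sum_{n-K<j\leq n}N_j$. In this step all sums run over $n-K<j\leq n$. Let $g_1,g_2,g_3$ be the restrictions of $g$ to the sets where
\[
|g|\leq4^{-K}L,\qquad 4^{-K}L<|g|\leq K^{-1/2}L,\qquad |g|>K^{-1/2}L,
\]
respectively. Define $E(K)$ by $\|g_2\|_2^2=E(K)\,\#P/w$. Since $L\leq2^K\ell_j$, the three bounds in \eqref{eq:three} give, in turn,
\begin{align*}
\sum_j\ell_j|\langle F_j,g_1\rangle|&\ll4^{-K}Lw^2\sum_j\#\cS_j\leq2^{-K}S\,\frac{\#P}w,\\
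\sum_j\ell_j|\langle F_j,g_2\rangle|&\ll\sum_j\sqrt{N_jE(K)}\;\frac{\#P}w\leq\sqrt{KS\,E(K)}\;\frac{\#P}w,\\
\sum_j\ell_j|\langle F_j,g_3\rangle|&\ll L\|g_3\|_1\leq\sqrt K\,\|g\|_2^2\ll\sqrt K\;\frac{\#P}w .
\end{align*}
Together with \eqref{eq:corr}, these show that $S\ll2^{-K}S+\sqrt{KS\,E(K)}+\sqrt K$. Hence there is an integer $K_1$, depending only on $R$ and $\kappa$, such that
\begin{equation}\label{eq:window}
\frac1K\sum_{n-K<j\leq n}N_j\ll E(K)+K^{-1/2}\qquad(K_1\leq K\leq n-j_1).
\end{equation}

\medskip
\noindent\textit{Step 5: varying the thresholds.}
Let $K_{i+1}=16^{K_i}$, and fix an integer $M\geq1$. Since $K_{i+1}^{-1/2}=4^{-K_i}$, the intervals $(4^{-K_i}L,K_i^{-1/2}L]$ are disjoint. So $\sum_iE(K_i)\ll1$ by \eqref{eq:g}. For every $n\geq j_1+K_M$, inequality \eqref{eq:window} now gives
\[
\sum_{i=1}^M\frac1{K_i}\sum_{n-K_i<j\leq n}N_j\ll1,
\]
with a constant independent of $M$ and $n$.

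Sum this over $j_1+K_M\leq n\leq J+K_M$. Every $j$ with $j_1+K_M\leq j\leq J$ receives total weight $M$. For smaller $j$ we use the bound $N_j\ll2^j$, which follows from \eqref{eq:trivial}. Therefore
\[
\sum_{j=1}^JN_j\ll\frac JM+2^{j_1+K_M}.
\]
As $M$ is arbitrary, the theorem follows.
\end{proof}

\section{Applications}\label{sec:applications}

To apply Theorem~\ref{main} one needs a lower bound for the number of thin triples. In the first two applications this comes from symmetry, and in the third it is a hypothesis.

\subsection{Invariant point processes}

We use the mean ergodic theorem and the basic theory of moment measures, for which see \cite{DVJ}. The fact that affine symmetry forces a Poisson pair correlation is well known, see \cite{Kallenberg,EMV}.

Suppose that Theorem~\ref{thm:process} fails. The event $\{\Delta_4(Y)>\varepsilon\}$ is invariant, and it has positive probability for some $\varepsilon>0$. After conditioning on it and dilating, we may assume that $Y$ is almost surely admissible. By \eqref{eq:upper}, all its moment measures are locally finite.

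For every convex body $C$, the ratio $\#(Y\cap tC)/|tC|$ converges in $L^2$, as $t\to\infty$, to a random density $\varrho\leq3$. This limit is the conditional intensity of $Y$ given the translation-invariant events. It does not depend on $C$, so it is preserved almost surely by each element of $\ASL_2(\R)$. It is almost surely positive, because $Y$ is non-empty. Conditioning once more, we may assume that
\begin{equation}\label{eq:standing}
\text{$Y$ is invariant and admissible, and $\varrho\geq\sigma$ almost surely,}
\end{equation}
for some $\sigma\in(0,1)$. Let $I_j(D)$ be the mean number of $j$-thin triples of $Y$ per unit area, now counting all slopes.

\begin{proposition}\label{prop:many}
Under \eqref{eq:standing} there is $c_0>0$ such that $I_j(D)\geq c_0\,2^{-j}D^2$ for all $j\geq1$ and $D\geq2$.
\end{proposition}

\begin{proof}
The group $\ASL_2(\R)$ is transitive on ordered pairs of distinct points. So the second factorial moment measure of $Y$ is $c\,dp\,dq$ for a constant $c$. That is,
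\[
\E\big[\#(Y\cap C)^2\big]=|C|\,\E\varrho+c|C|^2 .
\]
Letting $C$ grow shows that $c=\E\varrho^2\geq\sigma^2$. Consequently
\begin{equation}\label{eq:variance}
\E\big(\#(Y\cap C)-\varrho|C|\big)^2=|C|\,\E\varrho\leq3|C| .
\end{equation}

Suppose first that $Y$ contains three collinear points with positive probability. The pairs $(p,q)$ with a point of $Y$ strictly between them then have a non-zero invariant intensity measure, which is again a multiple of $dp\,dq$. Hence $I_j(D)\gg D^2$ for all $j$, and we are done.

Assume from now on that almost surely no three points are collinear. Parametrise ordered triples $(p,q,z)$ by
\[
z=p+t(q-p)+a\,\frac{(q-p)^\perp}{|q-p|^2},\qquad a=\det(q-p,z-p).
\]
For each $a\neq0$, the group acts simply transitively on the triples with determinant $a$, and it preserves $dp\,dq\,dt$. By the uniqueness of Haar measure, the third factorial moment measure has the form
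\begin{equation}\label{eq:third}
dp\,dq\,dt\,d\nu(a)
\end{equation}
for a measure $\nu$ on $\R\setminus\{0\}$. We claim that
\begin{equation}\label{eq:nu}
\nu([-\rho,\rho])\gg\sigma^3\rho\qquad(0<\rho\leq1/4).
\end{equation}

Let $S$ be large, and put $Q=[0,S]^2$ and $r=\rho/(4S)$. Call $(p,q)\in Y^2$ \textit{close} if $p\in Q$ and $r\leq|p-q|\leq2r$. The expected number of close pairs is $3\pi c\rho^2/16$. Two disjoint close pairs would lie in a rectangle of area at most $4r(\sqrt2S+4r)<1$, so any two close pairs share a point. Also, a disc of radius $2r$ contains at most three points of $Y$. It follows that there are never more than six close pairs.

By \eqref{eq:variance}, the probability that $\#(Y\cap Q)<\sigma S^2/2$ tends to $0$ as $S\to\infty$. So if $S$ is large in terms of $\rho$ and $\sigma$, the expected number of triples $(p,q,z)$ of distinct points with $(p,q)$ close and $z\in Y\cap Q$ is $\gg\sigma^3\rho^2S^2$. All these triples have $|a|\leq\rho$ and $|t|\leq\sqrt2S/r$. By \eqref{eq:third}, their expected number is also
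\[
\ll S^2\cdot r^2\cdot\frac Sr\cdot\nu([-\rho,\rho])\ll\rho S^2\,\nu([-\rho,\rho]).
\]
This proves \eqref{eq:nu}.

Finally, if $D\geq2$, every triple with $D/2\leq|q-p|\leq D$, $\frac13\leq t\leq\frac23$ and $|a|\leq2^{-j-1}$ is $j$-thin. The proposition now follows from \eqref{eq:third} and \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Assume \eqref{eq:standing}. Take $0<\eta<\min(1,c_0/3)$, and let $\delta$ and $J\geq J_0$ be as in Theorem~\ref{main}.

There are finitely many discs $C_i$ of radius $3\delta/4$, independent of $D$, such that every disc of radius $\delta D$ centred within $2^JD$ of $[0,1]^2$ contains one of the dilates $DC_i$. These dilates have area greater than $(\delta D)^2$. By the ergodic theorem, with probability tending to $1$ as $D\to\infty$, each of them contains at least $\sigma(\delta D)^2$ points of $Y$. So the points of $Y$ that are not $(\sigma,\delta D,2^JD)$-surrounded have intensity $o(1)$. By \eqref{eq:trivial}, the $j$-thin triples containing such a point have intensity $o(D^2)$.

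Apply Theorem~\ref{main} to $Y\cap[0,S]^2$, take expectations, divide by $S^2$ and let $S\to\infty$. Triples near the boundary of the square make no contribution in the limit. Using Proposition~\ref{prop:many}, we obtain
\[
c_0D^2\leq\frac1J\sum_{j=1}^J2^jI_j(D)\leq3\eta D^2+o(D^2).
\]
This is false for large $D$.
\end{proof}

\subsection{Orbits of $\SL_2(\Z/q\Z)$}

Subsets of $(\Z/q\Z)^2$ have served as examples in Heilbronn's problem since Erd\H{o}s used the parabola modulo a prime, see the appendix to \cite{Roth51}. For $A\subseteq(\Z/q\Z)^2$ and $\gamma\in\SL_2(\Z/q\Z)$ let
\[
P_\gamma=\big\{a/q:\ a\in\{0,\dots,q-1\}^2,\ a\bmod q\in\gamma A\big\}\subset[0,1)^2 .
\]

\begin{theorem}\label{thm:modular}
For every $\varepsilon>0$ there exists $n_0$ with the following property. For every $q$ and every $A\subseteq(\Z/q\Z)^2$ with $\#A=n\geq n_0$, the proportion of $\gamma\in\SL_2(\Z/q\Z)$ for which $\Delta_4(P_\gamma)>\varepsilon/n$ is at most $\varepsilon$.
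\end{theorem}

\begin{remark}
The threshold $n_0$ does not depend on $q$ or on the structure of $A$, and $q$ need not be prime.
\end{remark}

\subsubsection{Proof of Theorem~\ref{thm:modular}}
Suppose that the conclusion fails for some $\varepsilon$ along a sequence of pairs $(q,A)$ with $n\to\infty$. Choose $g$ according to normalised Haar measure on a fixed Borel fundamental domain for $\SL_2(\R)/\SL_2(\Z)$. Independently, choose $\gamma\in\SL_2(\Z/q\Z)$ and $z\in[0,1)^2$ uniformly, and set
\[
Y_n=\sqrt n\,g\,(P_\gamma+\Z^2-z).
\]
This process is translation invariant and has density $1$. For $h\in\SL_2(\R)$ write $hg=g'M$, with $g'$ in the fundamental domain and $M\in\SL_2(\Z)$. Then $(g',M\gamma,Mz\bmod\Z^2)$ has the same law as $(g,\gamma,z)$. So $Y_n$ is invariant under $\ASL_2(\R)$.

We next compute its pair correlation. Let $N_g(r)$ be the number of non-zero vectors of $g\Z^2$ of length at most $r$. Siegel's formula \cite{Siegel} states that $\E N_g(r)=\pi r^2$. Since $N_g(r)/r^2\to\pi$ for every $g$, this convergence also holds in $L^1$.

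Let $V(r)$ be the number of other points of $Y_n$ within distance $r$ of a point of $Y_n$, averaged over one period. Then $V(r)\leq N_g(qr/\sqrt n)$. So the second factorial moment measure is locally finite, and by invariance it equals $c\,dp\,dp'$, where $c=\E V(r)/(\pi r^2)$ for every $r$. As $r\to\infty$ the ratio $V(r)/(\pi r^2)$ tends to $1$, and it is dominated by a family that converges in $L^1$. Hence $c=1$, and $\#(Y_n\cap C)$ has mean and variance $|C|$ for every convex body $C$.

These bounds give tightness. Along a subsequence, $Y_n$ therefore converges in law, for the vague topology, to an invariant random counting measure $Y$. The second factorial moment measure of $Y$ is at most Lebesgue measure, so $Y$ has no multiple points. The number of its points in $C$ has mean $|C|$ and variance at most $|C|$, so $Y$ is almost surely non-empty.

By Theorem~\ref{thm:process} there is an open disc $C$ such that, with probability greater than $1-\varepsilon/2$, some four points of $Y\cap C$ have convex hull of area less than $\varepsilon$. This is an open condition, so the same holds for $Y_n$ when $n$ is large. With probability tending to $1$, the set $z+n^{-1/2}g^{-1}C$ lies in $[0,1)^2$. When both events occur, $\Delta_4(P_\gamma)<\varepsilon/n$. For large $n$ this has probability greater than $1-\varepsilon$, which is a contradiction. \qed

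\subsection{Equidistributed sets}

Let $P_n\subset[0,1]^2$ be sets with $\#P_n=n$, where $n$ runs through an infinite set of integers. We call them \textit{equidistributed} if their normalised counting measures converge weakly to Lebesgue measure on the square.

Let $T_n(d,\rho)$ be the number of triples of $P_n$ with diameter at most $d$ and height at most $\rho/(nd)$. For fixed $d,\rho\in(0,1)$ and independent uniform points, its expectation is comparable to $\rho d^2n^2$ when $n$ is large. Define
\[
\vartheta(\rho)=\liminf_{d\to0}\ \liminf_{n\to\infty}\ \frac{T_n(d,\rho)}{\rho d^2n^2}.
\]

\begin{theorem}\label{thm:rich}
If the sets $P_n$ are equidistributed and $\liminf_{\rho\to0}\vartheta(\rho)>0$, then
\[
\Delta_4(P_n)=o(1/n).
\]
\end{theorem}

\begin{remark}\label{rem:gap}
For the purposes of \eqref{eq:schmidt}, equidistribution is no restriction. Suppose that $\Delta_4(P_n)>\varepsilon/n$ for infinitely many $n$. By \eqref{eq:upper}, any weak limit of the normalised counting measures has a bounded density. Rescaling small squares about a Lebesgue point at which this density is positive, and passing to a diagonal sequence, we obtain an equidistributed counterexample. So what remains of \eqref{eq:schmidt} is the case of equidistributed sets with $\liminf_{\rho\to0}\vartheta(\rho)=0$. Proposition~\ref{prop:many} excludes this behaviour for invariant processes. Its proof rests on \eqref{eq:third}, for which we have no substitute in the case of a single finite set.
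\end{remark}

\subsubsection{Proof of Theorem~\ref{thm:rich}}
Suppose that $\Delta_4(P_n)>\varepsilon/n$ along a subsequence, where $0<\varepsilon<1$. The dilate $P=\sqrt{n/\varepsilon}\,P_n$ is admissible. If $D=d\sqrt{n/\varepsilon}$, then $P$ has exactly $T_n(d,2^{-j}\varepsilon)$ triples that are $j$-thin.

Take $\sigma=\varepsilon$ and any $\eta\in(0,1)$, and let $\delta$ and $J\geq J_0$ be as in Theorem~\ref{main}. Fix a small $d>0$. By equidistribution, when $n$ is large, every point of $P_n$ at distance at least $2^{J+1}d$ from the boundary of the square becomes a $(\sigma,\delta D,2^JD)$-surrounded point of $P$. There are $O(2^Jdn)$ other points. Theorem~\ref{main} and \eqref{eq:trivial} therefore give
\[
\frac1J\sum_{j=1}^J2^j\,T_n(d,2^{-j}\varepsilon)\leq\big(\eta+O(4^Jd)\big)\frac{d^2n^2}\varepsilon .
\]
Letting $n\to\infty$ and then $d\to0$, we get
\[
\frac1J\sum_{j=1}^J\vartheta(2^{-j}\varepsilon)\leq\frac\eta{\varepsilon^2}
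\]
for all $J\geq J_0$. Since $\eta$ is arbitrary, $\liminf_{\rho\to0}\vartheta(\rho)=0$, contrary to the hypothesis. \qed

\end{document}
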